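# A short proof that rewriting decides weighted congruence closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, König and Küpper decide congruence closure for vectors over an $l$-monoid by rewriting to normal form, and prove that the rewriting terminates over the real tropical semiring. We give a short, self-contained proof. Correctness holds because a normal form is the greatest element of its class. Termination holds because an infinite run, divided by its own limit, would eventually only copy entries. We also remove the extra hypotheses from their termination theorem for lattices.

## 1. The theorem

Let $L$ be a complete lattice with a commutative monoid multiplication that distributes over arbitrary joins. This is a *completely distributive $l$-monoid* in the terminology of [1]. We do not need the further assumption $1=\top$ made there. The principal examples are
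$$\mathbb M=([0,1],\max,\cdot\,)\qquad\text{and}\qquad \mathbb T=([0,\infty],\min,+).$$
The lattice order of $\mathbb T$ is the reverse of the numerical order, and $x\mapsto 2^{-x}$ is an isomorphism $\mathbb T\to\mathbb M$.

Fix a finite set $X$. Order, joins and scalar multiples in $L^X$ are componentwise. The *residual* of two vectors (or two scalars) is the scalar $l\to v=\bigvee\{s\in L: ls\le v\}$. Distributivity gives
$$ls\le v\iff s\le (l\to v). \tag{1}$$

A *congruence* is an equivalence relation on $L^X$ compatible with binary joins and scalar multiplication. Write $c(R)$ for the least congruence containing a relation $R$.

A *rule* is a pair of vectors $l\mapsto r$. It permits the step
$$v\leadsto v\vee r\,(l\to v)$$
whenever this changes $v$, so steps are strictly increasing. A vector is *normal* if no step applies to it. A set of rules *terminates* if it admits no infinite sequence of steps. The *rules of $R$* are $a\mapsto a\vee b$ and $b\mapsto a\vee b$, for $(a,b)\in R$.

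**Theorem.**

**(A)** Rewriting with the rules of $R$ preserves $c(R)$-classes. If it terminates, then it is confluent, every $v$ has a unique normal form ${\Downarrow}v$, and
$$(u,v)\in c(R)\iff {\Downarrow}u={\Downarrow}v.$$

**(B)** Over $\mathbb M$ and $\mathbb T$, every finite set of rules terminates.

**(C)** If the multiplication of $L$ is meet, every finite set of rules terminates.

Thus in cases (B) and (C), rewriting decides $c(R)$ for finite $R$, assuming as in [1] that the scalar operations are effective. The weights in (B) are arbitrary reals, and rules may be applied in any order, with no fairness assumption.

## 2. Previous results and what is new

Bonchi and Pous [2] proved the theorem for the two-element lattice. Bonchi, König and Küpper [1] proved (A) and (B), which together I take to be their main theorem. They obtained (C) using an ambient Boolean algebra and a finiteness condition on certain intervals. Theirs is the simplest proof of the general result that I know, although I could not search the literature.

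For tropical weights in $\mathbb N\cup\{\infty\}$, termination is immediate from well-foundedness. The difficulty in (B) is that real entries might improve forever by smaller and smaller amounts.

The contributions here are as follows.

- **Termination (B).** The proof in [1] expands each entry as a product along its rewriting history. It applies the pigeonhole principle twice in windows of $|X|(|X|-1)+1$ steps, compares two histories, and extracts a uniform growth factor $\delta>1$. Our proof takes a limit in the equation for a single step. It needs no histories, windows or growth estimates, and no well-quasi-ordering result such as Dickson's lemma. This is the main simplification.
- **Correctness (A).** The proof in [1] uses lemmas on how rewriting interacts with order, joins and scalars, together with local confluence, Newman's lemma and a six-case induction on derivations. We replace all of these by one auxiliary congruence.
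- **Lattices (C).** We need neither the Boolean algebra nor the finiteness condition.

Several ingredients are familiar. The soundness calculation that opens §3 is from [1]. Representing classes by their greatest elements is standard for quotients of quantales [3] and underlies [2], and our auxiliary relation is a syntactic congruence. The rescaling in §4 is a multiplicative form of reweighting by potentials, as in shortest-path algorithms. Part (C) is closely related to Ruitenburg's theorem on iteration in intuitionistic logic [4]. No result from these sources is assumed below.

## 3. Proof of (A)

Write $\equiv$ for $c(R)$.

*Steps preserve classes.* For $(a,b)\in R$ we have $a=a\vee a\equiv a\vee b\equiv b\vee b=b$. So every rule satisfies $l\equiv r$. With $s=l\to v$, (1) gives
$$v=v\vee ls\equiv v\vee rs.$$

*A normal vector $w$ is the greatest element of its class.* Define
$$u\sim u'\quad\text{iff}\quad\text{for all }s\in L:\ \ us\le w\iff u's\le w.$$
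This is a congruence, because a join lies below $w$ exactly when both its terms do, and $(ut)s=u(ts)$.

It also contains $R$. If $(a,b)\in R$ and $as\le w$, then (1) and normality give
$$bs\le(a\vee b)(a\to w)\le w,$$
and the converse is symmetric. Hence $u\equiv w$ implies $u\sim w$, and taking $s=1$ gives $u\le w$.

So each class contains at most one normal vector. If rewriting terminates, every member of a class rewrites to that same vector. This gives confluence, uniqueness and the stated equivalence. ∎

## 4. Proof of (B)

By the isomorphism, it suffices to treat $\mathbb M$. Append a coordinate equal to $1$ to every vector, including both sides of every rule. This does not affect rewriting, and it ensures that
$$l\to v=\min\{\,v[i]/l[i] : l[i]>0\,\}.$$

Suppose that $v_0\leadsto v_1\leadsto\cdots$ is infinite. The sequence is increasing and bounded, so it has a limit $w$.

Whenever a step changes an entry $j$, the new value is positive and has the form
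$$v_{n+1}[j]=\gamma\,v_n[i], \tag{2}$$
where $i$ attains the minimum above and $\gamma=r[j]/l[i]$ for the rule used. Label the change with one such triple $(i,j,\gamma)$. There are finitely many possible labels. After discarding an initial segment of the sequence, we may therefore assume that every label that occurs does so infinitely often.

Taking the limit in (2) along the occurrences of a label gives $w[j]=\gamma\,w[i]$. Both sides are positive, since $w[j]\ge v_{n+1}[j]>0$. Dividing (2) by this equation yields
$$\frac{v_{n+1}[j]}{w[j]}=\frac{v_n[i]}{w[i]}.$$

Thus **no step creates a new ratio**: on the coordinates where $w$ is positive, every ratio $v_n[j]/w[j]$ is one of the finitely many initial ratios $v_0[i]/w[i]$. On the other coordinates $v_n$ is always $0$. So the sequence takes only finitely many values, although it is strictly increasing. This is a contradiction. ∎

This completes the proof of the main theorem of [1]. The remaining sections treat the lattice case and the applications.

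## 5. Proof of (C)

Here $L$ is distributive, and $l\to v=\bigwedge_i(l[i]\to v[i])$ by (1). Allow rule applications that change nothing. We show that every infinite run $(v_n)$ is eventually constant. The proof is by induction, for all such $L$ at once, on the number of left-hand-side entries different from $\top$, counted with multiplicity.

Let $d$ be such an entry. The interval $\{x:x\le d\}$ is a lattice of the same kind, with top $d$. The map $h(x)=d\wedge x$ onto this interval preserves joins, finite meets and top. It also preserves residuals, since for $z\le d$,
$$z\wedge a\le b\iff z\wedge h(a)\le h(b).$$
So $h$ sends our run to a run for the rules $h(l)\mapsto h(r)$, which have fewer non-top entries on the left. By induction, $d\wedge v_n[i]$ is eventually constant for each $i$. Hence so is
$$d\to v_n[i]\;=\;d\to(d\wedge v_n[i]).$$

It follows that the residuals $l[i]\to v_n[i]$ with $l[i]\ne\top$ take finitely many values. In the base case this holds vacuously. Let $D$ be the sublattice generated by these values, by $\top$, and by the entries of $v_0$ and of the right-hand sides. It is finite, because by distributivity each element is a join of meets of generators.

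The remaining residuals are $\top\to v_n[i]=v_n[i]$. Induction on $n$ therefore shows that every $v_n$ lies in the finite set $D^X$. Being increasing, the run is eventually constant. ∎

## 6. Consequences for weighted automata

### Precongruence closure

A *precongruence* is a transitive relation that contains $\le$ and is compatible with sums (here, joins) and scalar multiplication. Let $p(R)$ be the least one containing $R$. The argument of §3 has a one-sided version.

**Proposition.** Use only the rules $b\mapsto a\vee b$ for $(a,b)\in R$. If $v$ rewrites to a normal vector $w$, then $(u,v)\in p(R)$ if and only if $u\le w$.

*Proof.* Each rule satisfies $(r,l)\in p(R)$. A step $x\leadsto x'$ with $s=l\to x$ therefore satisfies $(x',x)=(x\vee rs,\,x\vee ls)\in p(R)$. So $(w,v)\in p(R)$, and $u\le w$ implies $(u,v)\in p(R)$.

Conversely, consider the pairs $(x,y)$ such that $ys\le w$ implies $xs\le w$ for every $s$. As in §3, they form a precongruence containing $R$. Since $v\le w$, taking $s=1$ shows that $(u,v)\in p(R)$ implies $u\le w$. ∎

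Parts (B) and (C) hold for arbitrary finite sets of rules, so they cover this test too.

### The algorithms

For completeness we include the standard correctness argument for the algorithms of [1]. No novelty is claimed for it.

A weighted automaton consists of linear transition maps $t_a$, indexed by a finite alphabet, and a linear output map $o$. The algorithm HKC starts with $R=\emptyset$ and one queued pair. It treats each queued pair $(x,y)$ as follows:

1. If $(x,y)\in c(R)$, skip it.
2. Otherwise, if the test $o(x)=o(y)$ fails, return *false*.
3. Otherwise, add the pair to $R$ and queue its successors $(t_ax,t_ay)$.

It returns *true* when the queue is empty. The inclusion algorithm HKP uses $p(R)$ and the test $o(x)\le o(y)$, for an order compatible with the semiring operations.

Every queued pair is reached from the initial pair by a word, so *false* comes with a counterexample. On *true*, every pair ever queued lies in the final closure $Q=c(R)$, respectively $Q=p(R)$. By linearity, the pairs that pass the output test and have all successors in $Q$ form a congruence, respectively a precongruence. This relation contains $R$, and hence $Q$. By induction on words, the initial pair passes the output test after every word. So both algorithms are correct whenever they halt.

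The threshold problem over $\mathbb N\cup\{\infty\}$ asks whether every word has numerical weight at most $\theta$. To solve it, run HKP with first component a new state having output $\theta$ and weight-zero loops. In the second component of each successor, replace entries exceeding $\theta$ by $\infty$.

This truncation lowers vectors in the lattice order. The untruncated successors therefore still lie in $Q$, and *true* remains correct. Since weights are nonnegative, truncation discards only paths of total weight above $\theta$, so *false* remains correct. Finally, only finitely many pairs can occur, each enters $R$ at most once, and each membership test terminates. So the algorithm always halts.
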